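\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\gHOD}{\mathrm{gHOD}}
\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\R}{\mathbb R}
\newcommand{\Pw}{\mathcal P}
\newcommand{\s}{\subseteq}
\newcommand{\res}{\mathbin\upharpoonright}
\newcommand{\dn}{\mathbin\downarrow}
\newcommand{\cat}{{}^\smallfrown}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\ran}{ran}

\title{Weak covering below a HOD-supercompact cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}

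\begin{document}

\begin{abstract}
Under the $\HOD$ hypothesis, $\HOD$ is close to $V$ above any $\HOD$-supercompact cardinal $\delta$. We show that it can be far from $V$ almost everywhere below $\delta$. From one supercompact cardinal we obtain a model of the $\HOD$ hypothesis in which a $\HOD$-supercompact cardinal carries a club of cardinals $\kappa$ that are measurable in $\HOD$ and satisfy $\kappa^{+\HOD}<\kappa^+$. This completes the answer to a question of Goldberg, Osinski and Poveda, which was recently answered in part by Jakob, Kaplan and Poveda. The proof has two ingredients: a criterion for $\HOD$-supercompactness in generic extensions that requires no homogeneity, and an exact computation of $\HOD$ in a supercompact Radin extension.
\end{abstract}

\maketitle

\section{Introduction}

How much of the universe can be recovered from its ordinal definable sets? A basic test is whether $\HOD$ computes the successors of singular cardinals. We say that \emph{weak covering holds at $\kappa$} if $\kappa^{+\HOD}=\kappa^+$.

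Woodin's $\HOD$ dichotomy \cite{Woo10,Woo17} shows that above an extendible cardinal the outcome of this test is uniform, and his $\HOD$ hypothesis selects the side on which $\HOD$ is close to $V$. He also isolated the fragment of extendibility that his argument uses, namely \emph{$\HOD$-supercompactness}. If the $\HOD$ hypothesis holds and $\delta$ is $\HOD$-supercompact, then $\HOD$ is a weak extender model for the supercompactness of $\delta$. Supercompactness alone does not give this conclusion \cite{GOP}.

\smallskip

The picture below $\delta$ is less clear. Assume the $\HOD$ hypothesis. If $\delta$ is extendible, then weak covering holds at all sufficiently large singular cardinals below $\delta$, by Goldberg's dichotomy for strongly compact cardinals \cite{Gol}. If $\delta$ is only supercompact, it still holds at unboundedly many of them. However, Goldberg, Osinski and Poveda \cite{GOP}, building on Cummings, Friedman and Golshani \cite{CFG}, obtained a supercompact cardinal carrying a club of $\HOD$-regular cardinals at which weak covering fails. They asked whether this configuration can occur below a $\HOD$-supercompact cardinal \cite[\S4.1]{GOP}.

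Jakob, Kaplan and Poveda \cite{JKP} gave a partial answer. Using a new homogeneous Radin-like iteration, they produced a cardinal-preserving extension in which the first $\HOD$-supercompact cardinal carries a club of $\HOD$-measurable cardinals. Their main theorem does not provide a failure of weak covering. We obtain the full configuration.

\begin{maintheorem}
It is consistent, relative to a supercompact cardinal, that the $\HOD$ hypothesis holds, the first strongly compact cardinal $\delta$ is $\HOD$-supercompact, and there is a club of cardinals $\kappa<\delta$ such that $\kappa$ is measurable in $\HOD$ and $\kappa^{+\HOD}<\kappa^+$.
\end{maintheorem}

The failure can be made more drastic. Given a measurable cardinal above $\delta$ in the prepared ground model, each of these intervals $(\kappa,\kappa^+)$ can be made to contain a measurable cardinal of $\HOD$ (Theorem~\ref{thm:main}).

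\smallskip

In \cite{JKP} the lack of homogeneity of supercompact Radin forcing is identified as the obstacle to preserving $\HOD$-supercompactness. Our first ingredient, Theorem~\ref{thm:criterion}, shows that homogeneity is not needed. Over a ground model of $V=\gHOD$, it is enough that the forcing factor as a \emph{product} at the points to which $\delta$ reflects.

The second ingredient, Theorem~\ref{thm:HOD}, says that for a suitable version of supercompact Radin forcing,
\[
\HOD^{V[G]}=V[C'],
\]
where $C'$ is the set of nontrivial points of the Radin club. Having an equality, and not only an upper bound, allows us to reflect the measurability of $\delta$ in $\HOD$ to a club.

\smallskip

The forcing is a variant of those of Radin \cite{Rad} and Foreman--Woodin \cite{FW}, presented with coherent sequences and repeat points in the manner of Mitchell \cite{Mit}. The bound on $\HOD$ by a projected forcing is adapted from \cite{CFG}. The idea of exploiting repetition in the projected forcing comes from \cite{GOP}. Since our presentation differs from these, we prove everything we need about the forcing.

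We should also say what is not achieved. Nothing here decides the $\HOD$ conjecture. We also fall short of the stronger question of \cite{GOP}, whether the first supercompact cardinal can be $\omega$-strongly measurable in $\HOD$ under the $\HOD$ hypothesis.

Section~\ref{sec:prelim} contains the preliminaries and the criterion. Section~\ref{sec:forcing} develops the forcing and computes $\HOD$. The Main Theorem is proved in Section~\ref{sec:main}.

\section{Preliminaries and notations}\label{sec:prelim}

\subsection{The HOD dichotomy}
A regular cardinal $\kappa$ is \emph{$\omega$-strongly measurable in $\HOD$} if, for some $\eta$ with $(2^\eta)^{\HOD}<\kappa$, no partition of $\{\xi<\kappa:\cf(\xi)=\omega\}$ into $\eta$ stationary sets belongs to $\HOD$. The \emph{$\HOD$ hypothesis} asserts that arbitrarily large regular cardinals are not $\omega$-strongly measurable in $\HOD$.

\begin{definition}[Woodin \cite{Woo10}]
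A cardinal $\delta$ is \emph{$\HOD$-supercompact} if for every $\beta$ there is an elementary $j\colon V\to M$ with $\crit(j)=\delta$, $j(\delta)>\beta$, $M^\beta\s M$ and $\HOD^M\cap V_\beta=\HOD\cap V_\beta$.
\end{definition}

We use the following two theorems.

\begin{theorem}[Woodin {\cite[Theorem~193]{Woo10}}]\label{thm:woodin}
Assume the $\HOD$ hypothesis. If $\delta$ is $\HOD$-supercompact, then $\delta$ is supercompact in $\HOD$.
\end{theorem}

\begin{theorem}[Goldberg \cite{Gol}]\label{thm:goldberg}
Assume the $\HOD$ hypothesis. If $\gamma$ is strongly compact, then every singular cardinal $\kappa>\gamma$ is singular in $\HOD$ and satisfies $\kappa^{+\HOD}=\kappa^+$.
\end{theorem}

The axiom $V=\gHOD$ \cite{FHR} says that every set is ordinal definable in every set-generic extension. It implies that the $\HOD$ hypothesis holds in all such extensions, since stationary partitions of large regular cardinals survive the forcing. If $\delta$ is supercompact, then $\GCH$ and $V=\gHOD$ can be forced while preserving the supercompactness of $\delta$; see \cite{Men,BT} and \cite[\S4.1]{GOP}.

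\subsection{A criterion for HOD-supercompactness}
The first lemma is Woodin's variant of Magidor's characterization of supercompactness \cite{Mag,Woo10}.

\begin{lemma}\label{lem:magidor}
Suppose that for every limit ordinal $\beta>\delta$ there are limit ordinals $\theta_0<\delta$ and $\theta>\beta$, an elementary $\pi\colon V_{\theta_0}\to V_\theta$ and $\beta_0<\theta_0$ such that
\[
\pi(\crit(\pi))=\delta,\qquad \pi(\beta_0)=\beta,\qquad \pi(\HOD\cap V_{\beta_0})=\HOD\cap V_\beta .
\]
Then $\delta$ is $\HOD$-supercompact.
\end{lemma}

\begin{proof}
Put $\delta_0=\crit(\pi)$. Let $\mathcal U_0$ be the normal fine ultrafilter on $\Pw_{\delta_0}(V_{\beta_0})$ derived from $\pi$ and $\pi[V_{\beta_0}]$. Let $S$ be the set of $\sigma\in\Pw_\delta(V_\beta)$ such that $(\sigma,\in,\HOD\cap\sigma)$ is isomorphic to $(V_\gamma,\in,\HOD\cap V_\gamma)$ for some $\gamma<\delta$. Define $S_0$ from $\delta_0$ and $\beta_0$ in the same way.

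Then $\pi(S_0)=S$ and $\pi[V_{\beta_0}]\in S$. Hence $S_0\in\mathcal U_0$ and $S\in\pi(\mathcal U_0)$. If $j\colon V\to M$ is the ultrapower by $\pi(\mathcal U_0)$, then $j[V_\beta]\in j(S)$, which says that $\HOD\cap V_\beta=\HOD^M\cap V_\beta$.
\end{proof}

The next lemma takes the place of homogeneity. Its second clause converts a definition of arbitrary rank into one of low rank.

\begin{lemma}\label{lem:local}
Let $g\times K$ be generic for a product $\mathbb P\times\mathbb T\in V$. Suppose that $a\in V[g]$ is a subset of an ordinal $\gamma$, and that $a$ is definable in $V[g\times K]$ from a parameter in $V$.
\begin{enumerate}
\item The set $a$ is definable in $V[g]$ from a parameter in $V$.
\item If $\theta$ is a $\beth$-fixed point with $\mathbb P,\gamma\in V_\theta$, then for some $\eta<\theta$ the set $a$ is definable in $V[g]_\eta$ from a parameter in $V_\eta$.
\end{enumerate}
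\end{lemma}

\begin{proof}
(1) Let $\psi(\cdot,c)$ define $a$. Some $q\in K$ forces over $V[g]$ that this formula defines $\check a$. So in $V[g]$,
\[
a=\{\xi<\gamma: q\Vdash_{\mathbb T}\psi(\check\xi,\check c)\}.
\]

(2) Let $\tau\in V_\theta$ be a nice $\mathbb P$-name for the subset of $\gamma$ given by the displayed definition. Let $\mathcal D$ be the set of dense subsets of $\mathbb P$, and $\mathcal N$ the set of nice names for subsets of $\mathbb P$, both computed in $V$. In $V[g]$, call a filter $g'\s\mathbb P$ a \emph{generator} if it meets every member of $\mathcal D$ and every subset of $\mathbb P$ has the form $\sigma^{g'}$ with $\sigma\in\mathcal N$.

Clearly $g$ is a generator. If $g'$ is a generator, then $g\in V[g']$, so $V[g']=V[g]$. The displayed definition does not mention $g$, and therefore $\tau^{g'}=a$. Thus $a$ is the common value of $\tau$ at all generators. This description uses only $\tau,\mathbb P,\mathcal D,\mathcal N$, and is evaluated correctly in $V[g]_\eta$ for all large limit $\eta<\theta$.
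\end{proof}

Fix $n\ge2$ large enough that every $\Sigma_n$-elementary $V_\theta\prec_{\Sigma_n}V$ satisfies the finitely many axioms needed for the basic theory of forcing. Call such an ordinal $\theta$ \emph{correct}.

\begin{theorem}\label{thm:criterion}
Assume $V=\gHOD$, and let $G\s\R$ be generic. Suppose that for every limit ordinal $\beta>\delta$ there are a correct $\theta$ and, in $V$, an elementary $\pi\colon V_{\theta_0}\to V_\theta$ such that:
\begin{enumerate}
\item $\theta_0<\delta$, $\pi(\crit(\pi))=\delta$, $\beta\in\ran(\pi)$, and $\R=\pi(\mathbb P)$ for some $\mathbb P$;
\item $V[G]=V[g\times K]$, where $g\times K$ is generic for $\mathbb P\times\mathbb T$, and $\mathbb T\in V$ adds no subsets of $\theta_0$;
\item $\pi[g]\s G$.
\end{enumerate}
Then $\delta$ is $\HOD$-supercompact in $V[G]$.
\end{theorem}

\begin{proof}
The ordinal $\theta_0$ is a $\beth$-fixed point and $\mathbb P\in V_{\theta_0}$. A subset of $\theta_0$ in $V[G]$ has a $\mathbb P$-name in $V[K]$ that is coded by a subset of $\theta_0$, so it belongs to $V[g]$. Hence $V[G]_{\theta_0}=V_{\theta_0}[g]$. By (3), $\pi$ lifts in $V[G]$ to an elementary embedding
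\[
\pi\colon V[G]_{\theta_0}\to V[G]_\theta .
\]

\begin{claim}
$\HOD^{V[G]}\cap V[G]_{\theta_0}=\HOD^{V[G]_{\theta_0}}$.
\end{claim}
\begin{proof}[Proof of claim]
The inclusion from right to left is clear. For the other it suffices to consider a bounded $a\s\theta_0$ in $\HOD^{V[G]}$. By Lemma~\ref{lem:local}, $a$ is definable in some $V[g]_\eta$, with $\eta<\theta_0$, from some $c\in V_\eta$.

The statement that a given poset forces a given set to be ordinal definable is $\Sigma_2$. So $V_\theta$ satisfies $V=\gHOD$, and by elementarity so does $V_{\theta_0}$. Thus $c$ is ordinal definable in $V_{\theta_0}[g]$, and so is $a$.
\end{proof}

Since $\R\in V_\theta$, the ordinal $\theta$ remains $\Sigma_2$-correct in $V[G]$, so $V[G]_\theta$ also computes $\HOD$ correctly. Hence $\pi$ sends $\HOD^{V[G]}\cap V[G]_{\pi^{-1}(\beta)}$ to $\HOD^{V[G]}\cap V[G]_\beta$. Now apply Lemma~\ref{lem:magidor} in $V[G]$.
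\end{proof}

\section{The HOD of a supercompact Radin extension}\label{sec:forcing}

In this section and the next we assume that $\GCH$ and $V=\gHOD$ hold and that $\delta$ is supercompact. Fix a Laver function $\ell\colon\delta\to V_\delta$ \cite{Lav}. Thus for every set $a$ and every $\theta$ there is $j\colon V\to M$ with $\crit(j)=\delta$, $j(\delta)>\theta$, $M^\theta\s M$ and $j(\ell)(\delta)=a$.

\subsection{Measure sequences}
Call $\kappa\le\delta$ \emph{closed} if $\kappa$ is inaccessible and $\ell[\kappa]\s V_\kappa$.

\begin{definition}
Let $\kappa$ be closed and let $\mu>\kappa$ be regular. A \emph{measure sequence on $(\kappa,\mu)$} is a sequence $u=\langle u(\alpha):\alpha<\lh(u)\rangle$ of normal fine $\kappa$-complete ultrafilters on $\Pw_\kappa(\mu)$ such that for each $\alpha<\lh(u)$,
\[
j_{u(\alpha)}(\ell\res\kappa)(\kappa)=(\mu,u\res\alpha).
\]
A closed $\kappa<\delta$ is \emph{admissible} if $\ell(\kappa)=(\lambda_\kappa,u_\kappa)$, where $u_\kappa$ is a measure sequence on $(\kappa,\lambda_\kappa)$. It is \emph{active} if moreover $\lh(u_\kappa)>0$. Let $Z$ be the set of active cardinals.
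\end{definition}

Fix a measure sequence $u$ on $(\kappa,\mu)$. A \emph{point} is a set $x\s\mu$ such that $\kappa_x=x\cap\kappa$ is an admissible cardinal below $\kappa$ and $\otp(x)=\lambda_{\kappa_x}$. Write $u_x=u_{\kappa_x}$, and call $x$ active if $\kappa_x$ is. The ultrapower by $u(\alpha)$ contains every function from $\Pw_\kappa(\mu)$ to $V_\kappa$, so it recognizes $u\res\alpha$ as a measure sequence. Hence $u(\alpha)$ concentrates on points.

Let $F(u)$ be the family of sets of points that belong to every $u(\alpha)$. If $\lh(u)=0$, this is the family of all sets of points.

For points $x,y$ write $y\prec x$ if $y\s x$ and $\kappa_y<\kappa_x$. In that case $|y|<\kappa_x$, because $\kappa_x$ is closed. Let $e_x\colon\lambda_{\kappa_x}\to x$ be the increasing enumeration of $x$. It identifies the points for $(\kappa_x,\lambda_{\kappa_x})$ with the points $y\prec x$. For a set of points $A$, let $A\dn x$ be the set of points $y$ for $(\kappa_x,\lambda_{\kappa_x})$ with $e_x[y]\in A$.

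If $j=j_{u(\alpha)}$, then $j(A)\dn j[\mu]=A$. This gives \emph{coherence}:
\begin{equation}\label{eq:coh}
\{x: A\dn x\in F(u_x)\}\in u(\alpha)\quad\Longleftrightarrow\quad A\in F(u\res\alpha).
\end{equation}
Also, every $y\prec j[\mu]$ is in the range of $j$. So $u(\alpha)$ is closed under the diagonal intersections $\{x:\forall y\prec x\ (x\in A_y)\}$.

\subsection{The forcing}

\begin{definition}
A condition in $\R_u$ is a pair $(s,A)$, where $s$ is a finite $\prec$-chain of points, $A\in F(u)$, and $A\dn x\in F(u_x)$ for all $x\in s$. We let $(s',A')\le(s,A)$ if $s\s s'\s s\cup A$ and $A'\s A$. The extension is \emph{direct} if $s'=s$.
\end{definition}

A condition $(s,A)$ is \emph{pruned} if:
\begin{itemize}
\item each $y\in A$ satisfies $y\prec x$ or $x\prec y$ for every $x\in s$;
\item if $x\in s$ is not active, then no member of $A$ lies below $x$ and above all earlier members of $s$;
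\item $A\dn y\in F(u_y)$ for all $y\in A$.
\end{itemize}
Every condition has a pruned direct extension. To find one, discard the points violating the first two clauses. Then repeat $\omega$ times the operation $A\mapsto\{y\in A:A\dn y\in F(u_y)\}$ and intersect, using \eqref{eq:coh}. If $(s,A)$ is pruned, then $(s\cup\{y\},A)$ is a condition for every $y\in A$.

Suppose $x\in s$ and each member of $A$ is $\prec$-comparable with $x$. Let $s^x$ and $A^x$ consist of the members of $s$ and $A$ above $x$. Splitting conditions at $x$ gives
\begin{equation}\label{eq:factor}
\R_u/(s,A)\ \cong\ \R_{u_x}/(s\dn x,A\dn x)\ \times\ \R_u/(s^x,A^x).
\end{equation}

The proof of the Prikry property follows the usual pattern \cite{Git}.

\begin{lemma}\label{lem:prikry}
For every $p\in\R_u$ and every sentence $\sigma$ of the forcing language, some direct extension of $p$ decides $\sigma$.
\end{lemma}

\begin{proof}
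We argue by induction on $\kappa$.

\smallskip
\emph{Case 1: $p=(\emptyset,A)$.} We may assume $\lh(u)>0$, since otherwise $(\emptyset,\emptyset)$ decides everything. A \emph{lower part} is a pair $a=(t,B)$, where $t$ is a finite chain, $B$ is a set of points below $\max t$, and $B\dn x\in F(u_x)$ for $x\in t$. We allow $a=(\emptyset,\emptyset)$. A point is \emph{above $a$} if it is above all members of $t$. For $C\in F(u)$, and for $x$ above $a$ and $b\in F(u_x)$, put
\begin{align*}
a\cat C&=(t,\ B\cup\{y\in C: y\text{ is above }a\}),\\
a\cat(x,b)&=(t\cup\{x\},\ B\cup\{e_x[y]: y\in b,\ e_x[y]\text{ is above }a\}).
\end{align*}
The first is a condition and the second is a lower part.

There are fewer than $\kappa$ lower parts with a given maximal point. By diagonal intersection we find $A^1\s A$ in $F(u)$ such that $a\cat A^1$ decides $\sigma$ whenever some $a\cat C$ does. Say that $x$ is \emph{positive for $a$} if $a\cat(x,b)\cat A^1\Vdash\sigma$ for some $b$. Define \emph{negative} likewise, and say that $x$ is \emph{neutral for $a$} if it is neither. These three alternatives are exclusive. By diagonal intersection, choose $A_\alpha\in u(\alpha)$ such that for each $a$, the members of $A_\alpha$ above $a$ all fall under the same alternative. Put $A^2=A^1\cap\bigcup_\alpha A_\alpha$.

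Let $(t,C)\le(\emptyset,A^2)$ be a pruned condition deciding $\sigma$ with $|t|$ minimal, and suppose for a contradiction that $t\ne\emptyset$. Say it forces $\sigma$. Write it as $a\cat(x,b)\cat C$ with $x=\max t$, and fix $\alpha$ with $x\in A_\alpha$. Then $x$ is positive for $a$, so $u(\alpha)$-almost every $x'$ is positive for $a$, as witnessed by some $b_{x'}$.

Let $B\in F(u\res\alpha)$ be the set represented by $x'\mapsto b_{x'}$ in the ultrapower by $u(\alpha)$. Then $b_{x'}=B\dn x'$ for almost every $x'$. Define
\begin{align*}
B^*&=\{y\in B: B\dn y\in F(u_y)\},\\
X&=\{x'\text{ above }a: B\dn x'\in F(u_{x'})\text{ and }a\cat(x',B\dn x')\cat A^1\Vdash\sigma\},\\
Y&=\{z: X\dn z\text{ belongs to some measure on the sequence }u_z\}.
\end{align*}
We have $B^*\in u(\gamma)$ for $\gamma<\alpha$, $X\in u(\alpha)$, and $Y\in u(\gamma)$ for $\gamma>\alpha$. So $A^3=A^2\cap(B^*\cup X\cup Y)$ belongs to $F(u)$. We show that $a\cat A^3\Vdash\sigma$, which contradicts the minimality of $|t|$.

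Let $(t',C')\le a\cat A^3$ be pruned. Let $z$ be the least member of $t'\setminus B^*$ above $a$, if there is one. Choose $x'\in X$ as follows.
\begin{itemize}
\item If $z\in X$, let $x'=z$.
\item If $z\in Y\setminus X$, take $x'\in X\cap C'$ below $z$ and above the earlier members of $t'$.
\item If $z$ does not exist, take $x'\in X\cap C'$ above $t'$.
\end{itemize}
In each case the members of $t'$ between $a$ and $x'$ lie in $B^*$. Add $x'$ to $t'$. Remove from $C'$ the points other than those strictly below or above $x'$, and also the points between $a$ and $x'$ that are not in $B$. The result is a condition, and it extends both $(t',C')$ and $a\cat(x',B\dn x')\cat A^1$. So it forces $\sigma$.

\smallskip
\emph{Case 2: $p=(s,A)$ with $s\ne\emptyset$.} Prune $p$ and apply \eqref{eq:factor} at $x=\max s$. Let $\mathbb Q$ be the lower factor, so $|\mathbb Q|<\kappa$. By Case 1 and $\kappa$-completeness, some direct extension $q$ of the upper part decides all the statements ``$r\Vdash_{\mathbb Q}\sigma$'' and ``$r\Vdash_{\mathbb Q}\neg\sigma$'', for $r\in\mathbb Q$. Let $D^+$ and $D^-$ be the sets of $r$ for which $q$ forces the first and the second statement, respectively. Then $D^+\cup D^-$ is dense in $\mathbb Q$. By induction, some direct extension $r$ of the lower part decides whether the generic filter meets $D^+$. Then $(r,q)$ decides $\sigma$.
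\end{proof}

\begin{cor}\label{cor:nosubsets}
If $\gamma<\kappa$ and $\kappa_y>\gamma$ for all $y\in s\cup A$, then $\R_u/(s,A)$ adds no subsets of $\gamma$.
\end{cor}

\begin{proof}
Below $(s,A)$, any $\gamma$ many conditions with the same chain have a common direct extension. Now apply Lemma~\ref{lem:prikry}.
\end{proof}

Let $G\s\R_u$ be generic. Write $X_G$ for the union of the chains of the conditions in $G$, and put
\[
C=\{\kappa_x:x\in X_G\},\qquad C'=C\cap Z .
\]
For $x\in X_G$, let $G_x\s\R_{u_x}$ be the generic filter obtained from \eqref{eq:factor}.

\begin{lemma}\label{lem:club}
The set $C$ is closed in $\kappa$. For $\nu\in Z\cap\kappa$, we have $\nu\in C'$ if and only if $\lambda_\nu$ is not a cardinal in $V[G]$.
\end{lemma}

\begin{proof}
Suppose $\nu\in\kappa\setminus C$. By density there is a pruned $(s,A)\in G$ with the following property. If $x$ is the last member of $s$ with $\kappa_x<\nu$, then every $y\in s\cup A$ above $x$ has $\kappa_y>\nu$. (If there is no such $x$, this holds for all $y\in s\cup A$.) So $\nu$ is not a limit point of $C$.

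If also $\nu\in Z$, then the lower factor in \eqref{eq:factor} has size less than $\nu$. The points $y$ of the upper factor satisfy $\kappa_y>\lambda_\nu$, since $\kappa_y$ is closed. By Corollary~\ref{cor:nosubsets}, $\lambda_\nu$ remains a cardinal.

Now suppose $\nu=\kappa_x$ with $x\in X_G$ active. By fineness and density, $\lambda_\nu$ is the union of the sets $e_x^{-1}[y]$ for $y\in X_G$ with $y\prec x$. This is a union of at most $\nu$ sets of size less than $\nu$, so $|\lambda_\nu|\le\nu$ in $V[G]$.
\end{proof}

\subsection{Computing HOD}
For a set of points $A$, let $\bar A=\{\kappa_x:x\in A\}\cap Z$. For $E\s Z\cap\kappa$, let $E^\circ$ be the set of points $x$ such that $\kappa_x\in E$ or $\kappa_x\notin Z$. Put
\[
\bar F(u)=\{E\s Z\cap\kappa: E^\circ\in F(u)\}.
\]

\begin{definition}
A condition in $\bar\R_u$ is a pair $(t,E)$, where $t\s Z\cap\kappa$ is finite, $E\in\bar F(u)$, and $E\cap\nu\in\bar F(u_\nu)$ for all $\nu\in t$. We let $(t',E')\le(t,E)$ if $t\s t'\s t\cup E$ and $E'\s E$.
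\end{definition}

The poset $\bar\R_u$ depends on $u$ only through $\bar F(u)$. It is $\kappa^+$-cc, because conditions with the same first coordinate are compatible. The map sending $p=(s,A)$ to $\bar p=(\bar s,\bar A)$ is order preserving.

\begin{lemma}\label{lem:cones}
If $p=(s,A)$ and $p'=(s',A')$ satisfy $\bar s=\bar{s'}$, then $p$ and $p'$ do not force contradictory statements about elements of $V$.
\end{lemma}

\begin{proof}
Prune both conditions and apply \eqref{eq:factor} repeatedly. The points that are not active contribute trivial factors, so
\[
\R_u/p\ \cong\ \prod_{\nu\in\bar s}\R_{u_\nu}/(\emptyset,A_\nu)\ \times\ \R_u/(\emptyset,A_\kappa)
\]
for suitable sets $A_\nu$ and $A_\kappa$. The same holds for $p'$, with other sets. Intersecting corresponding sets yields direct extensions of $p$ and $p'$ with isomorphic cones.
\end{proof}

\begin{lemma}\label{lem:lift}
\hfill
\begin{enumerate}
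\item For every $r\in\bar\R_u$ there is $q\in\R_u$ with $\bar q\le r$.
\item For every pruned $p=(s,A)$ there is $r_p=(\bar s,E_p)\in\bar\R_u$ such that for each $(t,E)\le r_p$ there is $q=(s',A')\le p$ with $\bar{s'}=t$ and $\bar q\le(t,E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $r=(t,E)$. We build a chain $s$ of active points with $\bar s=t$. Given the previous point $y$ (or $y=\emptyset$) and the next $\nu\in t$, take the union of $\nu$, of $y$, and of an interval of order type $\lambda_\nu$ lying above $\kappa$ and $\sup y$. Then $q=(s,E^\circ)$ works.

(2) The chain $s$ divides $A$ into finitely many gaps. Consider the top gap, or a gap immediately below an active $x\in s$, and let $I$ be the set of members of $A$ in this gap. By recursion on finite $t\s Z$, choose if possible a chain $s_t\s I$ of active points with $\bar s_t=t$ that end-extends $s_{t\setminus\{\max t\}}$. We start with $s_\emptyset=\emptyset$.

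Let $E_I$ be the set of $\nu\in Z$ such that $s_{t\cup\{\nu\}}$ is defined whenever $t\s\nu$ and $s_t$ is defined. By normality, almost every $y\in I$ lies above all the chains $s_t$ with $t\s\kappa_y$. Hence $E_I$ belongs to $\bar F(u)$ in the case of the top gap, and to $\bar F(u_x)$ in the other case. By induction, $s_t$ is defined for every finite $t\s E_I$.

Put $E_p=\bigcup_I E_I$. Given $(t,E)\le r_p$, let $s'=s\cup\bigcup_I s_{t\cap E_I}$ and $A'=A\cap E^\circ$. Since $p$ is pruned and $(t,E)$ is a condition, $q=(s',A')$ is a condition, and it is as required.
\end{proof}

Let $\bar G=\{r\in\bar\R_u:\exists p\in G\ (\bar p\le r)\}$. By Lemma~\ref{lem:lift}(2), $\bar G$ is generic over $V$.

\begin{theorem}\label{thm:HOD}
Every set of ordinals that is definable in $V[G]$ from a parameter in $V$ belongs to $V[\bar G]$. Moreover,
\[
\HOD^{V[G]}=V[\bar G]=V[C'].
\]
\end{theorem}

\begin{proof}
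Let $\psi$ be a statement about elements of $V$.

\begin{claim}
$V[G]\models\psi$ if and only if $r_p\in\bar G$ for some pruned $p\Vdash\psi$.
\end{claim}
\begin{proof}[Proof of claim]
Every pruned $p=(s,A)$ has the extension $p'=(s,A\cap E_p^\circ)$, and $\bar{p'}\le r_p$. The forward direction follows by density. Conversely, suppose that $p\Vdash\psi$ and $r_p\in\bar G$. Choose $p'\in G$ that decides $\psi$ and satisfies $\bar{p'}\le r_p$. By Lemma~\ref{lem:lift}(2), some $q\le p$ is such that $\bar q$ and $\bar{p'}$ have the same first coordinate. By Lemma~\ref{lem:cones}, $p'\Vdash\psi$.
\end{proof}

The claim is uniform in the parameters of $\psi$. This proves the first assertion, and so $\HOD^{V[G]}\s V[\bar G]$.

\begin{claim}
A condition $(t,E)$ belongs to $\bar G$ if and only if $t\s C'\s t\cup E$.
\end{claim}
\begin{proof}[Proof of claim]
The forward direction is clear. For the converse, take a pruned $p=(s,A)\in G$ that forces $t\s\dot C'\s t\cup E$ and satisfies $t\s\bar s$. Then $\bar s\s t\cup E$. Each $y\in A$ can be added to $s$ and has $\kappa_y\notin t$, so $\bar A\s E$. Thus $\bar p\le(t,E)$.
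\end{proof}

So $V[\bar G]=V[C']$. Finally, $V\s\HOD^{V[G]}$ because $V=\gHOD$, and Lemma~\ref{lem:club} defines $C'$ in $V[G]$ from a parameter in $V$. Hence $V[C']\s\HOD^{V[G]}$.
\end{proof}

\begin{cor}\label{cor:localHOD}
Let $x\in X_G$, and let $\gamma$ be less than the first closed cardinal above $\kappa_x$. Then $\HOD^{V[G]}$ and $V[\bar G_x]$ have the same subsets of $\gamma$.
\end{cor}

\begin{proof}
Increasing $\gamma$, we may assume that $|\R_{u_x}|\le\gamma$. Let $a\s\gamma$ belong to $\HOD^{V[G]}$. By \eqref{eq:factor} and Corollary~\ref{cor:nosubsets}, $a\in V[G_x]$. By Lemma~\ref{lem:local}(1), $a$ is definable there from a parameter in $V$. So $a\in V[\bar G_x]$, by Theorem~\ref{thm:HOD} applied to $u_x$. Conversely, $V[\bar G_x]=V[C'\cap\kappa_x]\s\HOD^{V[G]}$.
\end{proof}

\section{Where weak covering fails}\label{sec:main}

The Main Theorem follows from the next result, applied with $\lambda=\delta^+$ after the preparation mentioned in \S\ref{sec:prelim}.

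\begin{theorem}\label{thm:main}
Assume $\GCH$ and $V=\gHOD$. Let $\delta$ be supercompact and let $\lambda>\delta$ be regular. There is a set-generic extension in which:
\begin{enumerate}
\item The $\HOD$ hypothesis holds.
\item $\delta$ is $\HOD$-supercompact.
\item There is a club $D\s\delta$ of cardinals $\kappa$ such that $\kappa$ is measurable in $\HOD$ and $\kappa^{+\HOD}<\kappa^+$.
\item $\delta$ is the first strongly compact cardinal.
\end{enumerate}
If $\lambda$ is measurable in $V$, then in addition each interval $(\kappa,\kappa^+)$ with $\kappa\in D$ contains a measurable cardinal of $\HOD$.
\end{theorem}

\begin{proof}
We first construct a measure sequence on $(\delta,\lambda)$ by recursion. Suppose that $u\res\alpha$ is defined, where $\alpha<\lambda^{++}$. For each $\theta\ge\lambda^+$ there is a $\theta$-supercompactness embedding $j\colon V\to M$ with $j(\ell)(\delta)=(\lambda,u\res\alpha)$. Let $u(\alpha)$ be an ultrafilter on $\Pw_\delta(\lambda)$ that is derived from such an embedding for arbitrarily large $\theta$.

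Consider the factor map $k$ from the ultrapower by $u(\alpha)$ to $M$. Its range includes $\Pw(\lambda)$, and hence $\lambda^+$. So $k$ fixes every member of $H(\lambda^{++})$ in its range, and in particular $(\lambda,u\res\alpha)$. Thus $j_{u(\alpha)}(\ell)(\delta)=(\lambda,u\res\alpha)$, as required.

There are only $\lambda^+$ sets of points, so there is a least $\rho<\lambda^{++}$ with $F(u\res\rho)\s u(\rho)$. Note that $\rho>0$. From now on $u$ denotes $u\res\rho$, and $\mathcal U$ denotes the next measure $u(\rho)$. For each $\gamma<\rho$ fix a set
\[
X_\gamma\in F(u\res\gamma)\setminus u(\gamma).
\]

\begin{claim}\label{cl:cof}
$\cf(\rho)>\lambda$.
\end{claim}
\begin{proof}[Proof of claim]
Let $B_\gamma=\{x:X_\gamma\dn x\in F(u_x)\}$. By \eqref{eq:coh}, $B_\gamma\in u(\alpha)$ for $\alpha\le\gamma$, and $B_\gamma\notin\mathcal U$. Suppose that $\langle\gamma_i:i<\lambda\rangle$ is a sequence in $\rho$ such that each $\alpha<\rho$ is at most some $\gamma_i$. The set $\{x:\exists i\in x\ (x\in B_{\gamma_i})\}$ belongs to $F(u)$ by fineness. By normality it does not belong to $\mathcal U$. This contradicts $F(u)\s\mathcal U$.
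\end{proof}

Let $G\s\R_u$ be generic. Clause (1) holds in $V[G]$ because $V=\gHOD$.

\begin{claim}\label{cl:hodsc}
$\delta$ is $\HOD$-supercompact in $V[G]$.
\end{claim}
\begin{proof}[Proof of claim]
We verify the hypothesis of Theorem~\ref{thm:criterion} by a density argument. Fix $\beta>\delta$, a condition $p=(s,A)$, and a correct $\theta$ with $\beta,\R_u\in V_\theta$.

Let $j\colon V\to M$ be a $\theta$-supercompactness embedding from which $\mathcal U$ is derived and which satisfies $j(\ell)(\delta)=(\lambda,u)$. Then $j\res V_\theta\in M$, and $j[\lambda]\in j(B)$ for all $B\in F(u)$. Reflecting these facts, we find $\theta_0<\delta$ and an elementary $\pi\colon V_{\theta_0}\to V_\theta$ with critical point $\delta_0$ such that:
\begin{itemize}
\item $\ell(\delta_0)=(\lambda_0,u_0)$, and $\pi$ sends $(\delta_0,\lambda_0,u_0,\ell\res\delta_0)$ to $(\delta,\lambda,u,\ell)$;
\item $\beta\in\ran(\pi)$, and $p=\pi(p_0)$ for some $p_0=(s_0,A_0)$;
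\item $x=\pi[\lambda_0]$ belongs to $\pi(B)$ for every $B\in F(u_0)$.
\end{itemize}
In particular $x$ is a point, $u_x=u_0$, and $\pi(\R_{u_0})=\R_u$. For each point $y$ for $(\delta_0,\lambda_0)$ we have $\pi(y)=e_x[y]$. Hence $\pi(B)\dn x=B$ for every set $B$ of such points, and $s$ lies below $x$. Put
\[
A^*=\Bigl\{y\in\bigcap\pi[F(u_0)]:x\prec y\text{ and }\kappa_y>\theta_0\Bigr\},
\qquad
q=\bigl(s\cup\{x\},\ \pi[A_0]\cup A^*\bigr).
\]
Since $|F(u_0)|<\delta$, we have $A^*\in F(u)$. So $q$ is a condition. It extends $p$, because $x\in\pi(A_0)=A$ and $A^*\s A$. By density we may assume that $q\in G$.

By \eqref{eq:factor}, $\R_u/q\cong\R_{u_0}/p_0\times\mathbb T$, where $\mathbb T=\R_u/(\emptyset,A^*)$. By Corollary~\ref{cor:nosubsets}, $\mathbb T$ adds no subsets of $\theta_0$. Finally, let $(t,B)\in G_x$ extend $p_0$. The condition
\[
\bigl(\pi[t]\cup\{x\},\ \pi[B]\cup A^*\bigr)
\]
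belongs to $G$. It extends $\pi(t,B)=(\pi[t],\pi(B))$, since $x\in\pi(B)$ and $A^*\s\pi(B)$. Therefore $\pi[G_x]\s G$.
\end{proof}

We now reflect the measurability of $\delta$ in $\HOD$. Call an admissible $\kappa$ \emph{good} if $\bar\R_{u_\kappa}$ forces that $\kappa$ is measurable. If $\lambda$ is measurable, we also require that $\lambda_\kappa$ be measurable.

\begin{claim}\label{cl:good}
There is $\gamma<\rho$ such that $\{x:\kappa_x\text{ is good}\}\in u(\alpha)$ whenever $\gamma\le\alpha<\rho$.
\end{claim}
\begin{proof}[Proof of claim]
By Claim~\ref{cl:hodsc} and Theorems~\ref{thm:woodin} and~\ref{thm:HOD}, $\delta$ is measurable in $V[\bar G]$. This holds for every generic $G$. So Lemma~\ref{lem:lift}(1) shows that $\bar\R_u$ forces $\delta$ to be measurable.

The filters $\bar F(u\res\alpha)$ decrease with $\alpha$, and there are only $\delta^+\le\lambda$ subsets of $\delta$. By Claim~\ref{cl:cof} there is $\gamma<\rho$ such that $\bar F(u\res\alpha)=\bar F(u)$ for $\gamma\le\alpha<\rho$. For such $\alpha$ we have $\bar\R_{u\res\alpha}=\bar\R_u$.

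The poset $\bar\R_u$ is $\delta^+$-cc and has size $\delta^+$, so a name for a measure on $\delta$ can be coded by a subset of $\delta^+$. Hence the ultrapower by $u(\alpha)$ agrees that $\bar\R_{u\res\alpha}$ forces $\delta$ to be measurable. If $\lambda$ is measurable, the ultrapower agrees with this too, since the factor map $k$ above is elementary and fixes $\lambda$. The claim follows by \L o\'s's theorem.
\end{proof}

Fix such a $\gamma$, and write $X=X_\gamma$. By \eqref{eq:coh} and Claim~\ref{cl:good}, the set
\[
A^\dagger=\{x: X\dn x\in F(u_x)\text{ or }\kappa_x\text{ is good}\}
\]
belongs to $F(u)$. By density, a final segment of $X_G$ is contained in $A^\dagger$. Since $X\notin u(\gamma)$, density also shows that
\[
Y=\{\kappa_x:x\in X_G\setminus X\}
\]
is unbounded in $\delta$.

Suppose that $x\in X_G$ and $X\dn x\in F(u_x)$. Any condition whose chain contains $x$ can be shrunk so that all its points between $x$ and the preceding member of the chain lie in $X$. So $\kappa_x$ is not a limit point of $Y$. This applies in particular if $x$ is not active. Since $C$ is closed, every sufficiently large limit point of $Y$ below $\delta$ therefore has the form $\kappa_x$, where $x\in X_G$ is active and $\kappa_x$ is good.

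Let $D$ be the set of those limit points that are cardinals of $V[G]$. As $\delta$ is inaccessible in $V[G]$, the set $D$ is club in $\delta$. Fix $\kappa=\kappa_x\in D$.

Since $\kappa$ is good, it is measurable in $V[\bar G_x]$. By Corollary~\ref{cor:localHOD} it is measurable in $\HOD^{V[G]}$. The poset $\bar\R_{u_x}$ is $\kappa^+$-cc, so the same corollary and Lemma~\ref{lem:club} give
\[
(\kappa^+)^{\HOD^{V[G]}}=(\kappa^+)^V\le\lambda_\kappa<(\kappa^+)^{V[G]}.
\]
This proves (3).

If $\lambda$ is measurable, then $\lambda_\kappa$ is measurable in $V$. Since $|\bar\R_{u_x}|<\lambda_\kappa$, it is measurable in $V[\bar G_x]$, and hence in $\HOD^{V[G]}$ by Corollary~\ref{cor:localHOD}. This proves the last assertion of the theorem.

Finally, $D$ contains singular cardinals cofinally in $\delta$, and these are regular in $\HOD^{V[G]}$. By Theorem~\ref{thm:goldberg}, no cardinal below $\delta$ is strongly compact in $V[G]$. This proves (4).
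\end{proof}

Two questions of \cite{GOP} about this region are not settled by our method. In view of Theorem~\ref{thm:main}, the first may be asked in a stronger form.

\begin{question}
Assume the $\HOD$ hypothesis. Can a $\HOD$-supercompact cardinal be $\omega$-strongly measurable in $\HOD$?
\end{question}

\begin{question}[\cite{GOP}]
Can the first $C^{(1)}$-supercompact cardinal carry a club of cardinals at which weak covering fails?
\end{question}

\end{document}
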